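# Model-Free Online Learning in Unknown Sequential Decision Problems and Games of Unbounded Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Polynomial regret guarantees for playing an unknown sequential game against an arbitrary opponent have required either (i) so few decision nodes that each can be learned separately, or (ii) sight of the opponent's play. We give, to our knowledge, the first algorithm that needs neither. The agent has $A$ actions, plays $T$ episodes of length $H$, and holds a finite class $\Theta$ of pairs of a value function and a strategy. With high probability it earns the value promised by any sound pair, up to regret $\tilde O(H\sqrt{CAT\log|\Theta|})$. Here $C$ is the mass of an unknown measure that dominates the one-step transitions. It is $O(dH)$ for transitions of rank $d$, however many nodes there are. This yields $\sqrt T$ regret against the minimax value in linear and low-rank Markov games with hidden opponent actions. It also shows that single-agent problems with bounded pushforward coverability can be learned from realizability alone, without resets. We prove that the dependence on $C$, $A$, $T$ and $\log|\Theta|$ is jointly optimal up to logarithms, and that no polynomial bound holds if $C$ is replaced by the coverability of the strategies in $\Theta$.

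## 1 Introduction

In a sequential decision making problem, an agent moves through decision nodes, takes an action at each, and collects rewards. When the problem comes from a game, the transitions depend on other players, who may be invisible to the agent and may adapt to it.

Farina and Sandholm (2021) asked whether the guarantees of online learning survive when the agent is as uninformed as a reinforcement learner. Their agent has no model, discovers nodes by reaching them, and sees only its own trajectory. They obtained $O(T^{3/4})$ regret on trees. Later work reached $\sqrt T$, both on trees and in Markov games.

These bounds grow with the number of decision nodes. In the games that motivate model-free methods, most nodes are never seen twice, so the agent must generalize across nodes. The theory of generalization in reinforcement learning assumes that the environment is stationary once all players' actions are recorded. A hidden, adaptive opponent breaks that assumption.

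In this paper we show that generalization is possible against such an opponent. The number of nodes is replaced by the logarithm of the number of hypotheses and by the *width* of the problem, which measures how many distinguishable places a single transition can lead to. The algorithm estimates no transitions and needs no closure property of the hypothesis class. A matching lower bound holds already without an opponent. In these parameters, a hidden adversary therefore costs at most a factor of $H$ and logarithms.

Conceptually, the algorithm auctions each decision to a coalition of hypotheses, so control can change hands within an episode. A winner can lose money because its prediction was wrong, or because the next node sold for less than it thought that node was worth. We record the two losses separately. The first lowers the weight of a hypothesis, and the second *raises* it. Bounded width implies that only a small total weight can suffer the second kind of loss.

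The result is statistical: the running time is roughly linear in $|\Theta|$. The benchmark is a guaranteed value, since competing with the best strategy in hindsight is impossible here (Section 3).

### 1.1 Closely Related Research

On unknown trees, Kozuno et al. (2021) improved the rate of Farina and Sandholm to $\sqrt T$. Fiegel et al. (2023) obtained the optimal dependence on the size of the tree, up to factors of the depth and logarithms.

Tian et al. (2021) studied tabular Markov games with hidden opponent actions and proved $\tilde O(T^{2/3})$ regret against the minimax value. Appel and Kosoy (2025) developed a general theory of robust decision making, which gives $\sqrt T$ regret in the turn-based tabular case. Liu et al. (2026a) introduced a stronger, empirical version of the value benchmark. Liu et al. (2026b) obtained $\tilde O(H^{3/2}S\sqrt{AT})$ regret against it with $S$ states. That bound is sharper than ours on small tabular games. All of these Markov game bounds are vacuous when the states outnumber the episodes. The bounds with function approximation of Xie et al. (2020) and Jin, Liu, and Yu (2022) require the opponent's actions.

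In single-agent learning, our width is a sum of *pushforward coverability* coefficients. Xie and Jiang (2021) used such a condition offline, with data drawn from the dominating measure. Mhammedi, Foster, and Rakhlin (2024) used it online, with a simulator that can reset to visited states. Without such access, guarantees have rested on low Bellman rank (Jiang et al. 2017) and its generalizations, or on coverability together with Bellman completeness (Xie et al. 2023).

Auctioning control to bidders who are paid the next winning bid goes back to Baum (1999). Oesterheld, Demski, and Conitzer (2023) analyze subsidized auctions among hypotheses for one-step decisions, and Appel and Kosoy use a prediction market for estimation. We also use implicit exploration (Kocák et al. 2014; Neu 2015) and weight doubling in the style of Clarkson (1995). Hiding part of the state behind random labels, as in Theorem 4, is a device from offline lower bounds (Foster et al. 2022; Jia et al. 2024).

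## 2 Our Model for Unknown Sequential Decision Making and Games

The decision nodes form disjoint layers $\mathcal J_1,\dots,\mathcal J_H$, which are arbitrary measurable spaces. They are followed by a terminal node $\bot$. Each node has at most $A$ actions.

Episode $t$ starts at a node $j_1^t\in\mathcal J_1$ chosen by the environment. A *step* at node $j\in\mathcal J_h$ proceeds as follows.

1. The environment secretly picks a kernel. For each action $a$, this is a law $P(\cdot\mid a)$ of a reward $r\in[0,1]$ and a node $j'$ in the next layer.
2. The agent draws an action $a$ with fresh randomness.
3. A pair $(r,j')\sim P(\cdot\mid a)$ is drawn and shown to the agent.

The environment's choices may depend on the entire past. In a Markov game, the kernel is determined by the opponents' current play.

**Width.** A run has *width at most $C$* if there are measures $\rho_h$ on $\mathcal J_h$, for $2\le h\le H$, with
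$$1+\sum_{h=2}^H\rho_h(\mathcal J_h)\le C,$$
such that every kernel used in a layer $h<H$ satisfies
$$P(j'\in E\mid a)\le\rho_{h+1}(E)\qquad\text{for all actions $a$ and measurable sets $E$.}$$
The agent knows nothing about the measures $\rho_h$. Initial nodes are unrestricted. Note that $C\ge H$. Here are three examples.

- **Finite problems.** The counting measure shows that the width is at most the number of nodes.
- **Low rank.** If the possible laws of $j'$ in each layer span a space of dimension at most $d$, the width is at most $2dH$ (Lemma 5).
- **Noisy dynamics.** Let $j'$ be a point of $[0,1]^m$, depending arbitrarily on the past and the action, plus noise $\mathcal N(0,\sigma^2I)$. Integrating the supremum of the densities bounds the width by $H\bigl(1+1/(\sigma\sqrt{2\pi})\bigr)^m$. The rank may be infinite.

## 3 Online Learning and Our Benchmark

**Best strategy in hindsight.** Tian et al. (2021, Theorem 1) show that regret against this benchmark can be $\Omega(\min\{T,\sqrt{2^HT}\})$ with two actions and two nodes per layer. So it admits no polynomial bound in our parameters.

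**Sound hypotheses.** A *hypothesis* $\theta$ consists of a strategy $\mu_\theta(\cdot\mid j)$ and a promised value $u_\theta(j)\in[0,1]$, both measurable, with $u_\theta(\bot)=0$. It is *sound at a step* taken at node $j$ if the kernel of that step satisfies
$$\sum_a\mu_\theta(a\mid j)\,\mathbb E\bigl[r+u_\theta(j')\mid a\bigr]\ge u_\theta(j).\tag{1}$$
It is *sound* if (1) holds at every step of the run. The agent holds a finite class $\Theta$ with $|\Theta|\ge2$, and can evaluate its members at the nodes it meets. Its regret against $\theta$ is
$$R^T(\theta):=\sum_{t=1}^T\Bigl(u_\theta(j_1^t)-\sum_{h=1}^Hr_h^t\Bigr).$$

Consider a Markov game scaled so that each episode's total reward is at most 1. The minimax value function and a maximin strategy form a hypothesis that is sound against every opponent. Against a fixed Markov opponent, a best response and its value function are sound too. Soundness is judged after the run, in the spirit of the empirical value of Liu et al. (2026a). We assume nothing about the unsound members of $\Theta$.

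## 4 Algorithm for Unknown Problems of Unbounded Size

The inputs are $T\ge2$, a failure probability $p\in(0,1)$, and an integer $\tau\ge1$. Put
$$K:=\lceil\log_2T\rceil,\qquad B:=\ln(16KHT/p),\qquad L:=\lceil\log_2|\Theta|\rceil.$$

The algorithm runs $K$ *markets*. Market $k\in\{1,\dots,K\}$ has precision $\epsilon=2^{-k}$ and divides time into consecutive *epochs* of $2^k\tau$ episodes. It keeps its own copy of the following data, from which we omit the index $k$:

- a weight $w_\theta$ for each hypothesis, initially $1/|\Theta|$;
- a set $\Theta_h$ of *active* hypotheses for each layer, initially $\Theta$;
- for each hypothesis, one *value account* and, for each layer $h<H$, one *handover account*, all initially 0.

These data change only between episodes. We write $w(G)=\sum_{\theta\in G}w_\theta$.

### 4.1 Rollout Phase: Auctioning Each Decision

In market $k$, hypothesis $\theta$ bids $b_\theta(j):=u_\theta(j)-3(H-h)\epsilon$ for node $j\in\mathcal J_h$. A coalition offers its lowest bid minus the reciprocal of its weight. The market's price is the best offer, or zero if no offer is positive:
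$$x_k(j):=\max\Bigl\{0,\ \max_{\emptyset\ne G\subseteq\Theta_h}\Bigl(\min_{\theta\in G}b_\theta(j)-\frac1{w(G)}\Bigr)\Bigr\}.\tag{2}$$
Set $x_k(\bot)=0$. The overall price is $x(j):=\max_kx_k(j)$. The *excess* of $\theta$ in market $k$ is
$$f_\theta(j):=\bigl(b_\theta(j)-x_k(j)-\epsilon\bigr)_+\in[0,1].$$

If $x(j)=0$, the agent plays any action and nobody is charged for the step. Otherwise, let the market $k$ and the coalition $G$ attain $x(j)$, with ties broken in a fixed order. Put $m:=1/w(G)$. The agent draws its action from
$$q(a):=m\sum_{\theta\in G}w_\theta\,\mu_\theta(a\mid j).$$

### 4.2 Update Phase: Charging the Winners

After the episode, consider each step $(j,a,r,j')$, in a layer $h$, that was won by some $(k,G)$. Let
$$\gamma:=\frac m{4A},\qquad \iota_\theta:=\frac{\mu_\theta(a\mid j)}{q(a)+\gamma}.$$
In market $k$, each $\theta\in G$ has the charge
$$\alpha_\theta:=\gamma\Bigl[\iota_\theta\bigl(2-r-u_\theta(j')\bigr)-\bigl(2-u_\theta(j)\bigr)\Bigr]$$
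added to its value account. If $h<H$, it also has the charge
$$\beta_\theta:=\gamma\bigl[\iota_\theta f_\theta(j')-2\epsilon\bigr]$$
added to its handover account for layer $h$. For $h=H$ we set $\beta_\theta=0$.

Once all charges are made, each market applies two rules.

- If the value account of $\theta$ exceeds $B$, then $\theta$ is *refuted* and leaves every active set.
- If its handover account for layer $h$ exceeds $B$, then $\theta$ leaves $\Theta_1,\dots,\Theta_h$. Its status in deeper layers is unchanged.

### 4.3 Reweighting Between Epochs

The *shortfall* of $\theta$ in an epoch is the sum of $f_\theta(j_1^t)$ over the episodes of that epoch, each evaluated at that episode's prices. When a market completes an epoch, it updates each hypothesis as follows.

- If $\theta$ was refuted in this epoch, its weight is halved.
- Otherwise, if $\theta\notin\Theta_1$ or its shortfall exceeds $\tau$, its weight is doubled.
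- Otherwise, its weight is unchanged.

All accounts of a hypothesis are reset to 0 when its weight changes, and are carried over when it does not. Every active set is then restored to $\Theta$.

**Observation 1.** The maximum in (2) is attained by a set of highest bidders, so it can be found by sorting. An episode takes $O(H|\Theta|(A+K\log|\Theta|))$ operations. No node is stored after its episode ends.

## 5 Guarantees on Regret

Let $x^t$ be the overall price during episode $t$. The analysis has two steps: the agent earns nearly the price of its initial nodes, and that price is nearly as high as any sound promise. Appendix A defines an event $\mathcal E$ of probability at least $1-p$ and proves the following.

**Proposition 1.** On $\mathcal E$, if the run has width at most $C$, then
$$\sum_{t=1}^T\Bigl(x^t(j_1^t)-\sum_hr_h^t\Bigr)\le48AHBK\Bigl(1+\frac{CKT}\tau\Bigr).$$

**Proposition 2.** On $\mathcal E$, if the run has width at most $C$, then every sound $\theta\in\Theta$ satisfies
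$$\sum_{t=1}^T\bigl(u_\theta(j_1^t)-x^t(j_1^t)\bigr)\le6HK\tau\bigl(3L+\log_2(20CKT)\bigr).$$

Adding the two gives a bound for every $\tau$.

**Theorem 1.** Against any environment, with probability at least $1-p$, the following holds for every sound $\theta\in\Theta$ and every bound $C$ on the width of the run:
$$R^T(\theta)\le6HK\tau\bigl(3L+\log_2(20CKT)\bigr)+48AHBK\Bigl(1+\frac{CKT}\tau\Bigr).$$

**Theorem 2.** Suppose the width is at most $C$, and let $\tau=\lceil\sqrt{CAT/L}\rceil$. There is a universal constant $c$ such that, with probability at least $1-p$, every sound $\theta\in\Theta$ satisfies
$$R^T(\theta)\le c\,H\sqrt{CAT\log|\Theta|}\;\log^3(2CT/p).$$

If no bound on the width is known, the choice $\tau=\lceil\sqrt{AT/L}\rceil$ loses a further factor of $\sqrt C$.

**Corollary 1 (hidden opponents).** Consider a Markov game with per-step rewards in $[0,1]$ and an arbitrary adaptive opponent whose actions are never observed. The following bounds on regret against the minimax value $V^*$ hold with high probability.

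(a) Suppose the transitions have rank at most $d$ in each layer, and $\Theta$ contains $V^*/H$ paired with a maximin strategy. Then the regret is $\tilde O(H^{5/2}\sqrt{dAT\log|\Theta|})$. No features need to be known.

(b) Suppose the transitions have rank at most $d$ in each layer, and $Q_h^*(j,a,b)=\langle\phi(j,a,b),v_h\rangle$ for known features with $\|\phi\|_2\le1$ and unknown vectors with $\|v_h\|_2\le2H\sqrt d$. This includes the linear Markov games of Xie et al. (2020). Then regret $\tilde O(dH^3\sqrt{AT})$ is achievable.

Neither bound depends on the number of states or on the number of opponent actions.

**Corollary 2 (no resets, no completeness).** Consider an MDP of width at most $C$ whose total reward per episode is at most 1. Suppose $\Theta$ contains the optimal value function paired with an optimal policy. Then $\tilde O(H^2CA\log|\Theta|/\varepsilon^2)$ ordinary episodes suffice to find an $\varepsilon$-optimal mixture of policies with high probability.

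For rank $d$, this is $\tilde O(H^3dA\log|\Theta|/\varepsilon^2)$. The corresponding bound of Jiang et al. (2017) is quadratic in $d$.

## 6 Lower Bounds

Both lower bounds hold for ordinary MDPs and are proved in Appendix B. The first matches Theorem 2 up to logarithms, since its horizon is logarithmic in $C$.

**Theorem 3.** Let $n\ge4$ be a power of two, let $A$ be even, and put $N=nA/2$. Let $M\ge N^2$ and $T\ge N\ln M$. There are $NM$ MDPs, each with $A$ actions, horizon $1+\log_2n$ and width at most $C=2n$, with the following property. Let $\Theta$ consist of their optimal value functions and policies. Every algorithm has, on one of these MDPs, expected regret at least
$$\tfrac1{46}\sqrt{NT\ln M}=\Omega\bigl(\sqrt{CAT\log|\Theta|}\bigr).$$

One might hope to dominate only the distributions reached by the strategies in the class, rather than every transition. For a class $\mathcal F$ of action-value functions, let $d_h^Q$ be the layer-$h$ occupancy of the greedy policy of $Q$. The *coverability* of Xie et al. (2023) is
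$$C_{\rm cov}=\max_h\sum_{j,a}\max_{Q\in\mathcal F}d_h^Q(j,a).$$
They show that it controls regret when $\mathcal F$ is also Bellman complete. Without completeness, it does not.

**Theorem 4.** For every $k\ge2$ there are a class $\mathcal F$ of $2^k$ functions and a family of MDPs with two actions, horizon $k^2$, and total reward at most 1, such that:

- every MDP in the family has $Q^*\in\mathcal F$ and $C_{\rm cov}\le17k^3$;
- for every $T\le2^{k/2}/(40k^2)$, every algorithm has expected regret at least $T/8$ on some MDP in the family.

## 7 Conclusions and Future Research

An agent can learn against a hidden adaptive opponent at rate $\sqrt T$ without a model and without visiting any node twice. It needs one sound hypothesis and bounded width. The rate is optimal up to a factor of $H$ and logarithms, and coverability of the hypotheses' own strategies cannot replace the width.

Three questions remain open. We do not know the exact dependence on $H$. We do not know whether the enumeration of $\Theta$ can be replaced by an optimization oracle. Finally, Theorem 4 does not rule out a guarantee under coverability of *all* policies.

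## Appendix A: Analysis and Proofs

### A.1 Properties of the Prices

**Lemma 1.** In every market, at all times, and for every $j\in\mathcal J_h$,
$$\sum_{\theta\in\Theta_h}w_\theta f_\theta(j)\le K.$$
Moreover, $f_\theta(j)$ never decreases within an epoch.

*Proof.* For $z>0$, let $G_z=\{\theta\in\Theta_h:b_\theta(j)\ge x_k(j)+z\}$. This set is empty for $z>1$. If it is nonempty, (2) gives $x_k(j)\ge x_k(j)+z-1/w(G_z)$, so $w(G_z)\le1/z$. Hence
$$\sum_{\theta\in\Theta_h}w_\theta f_\theta(j)=\int_\epsilon^1w(G_z)\,dz\le\ln(1/\epsilon)\le K.$$
Within an epoch, weights and bids are fixed and active sets only shrink. So $x_k(j)$ never increases. ∎

For a step with a winner, define $\zeta:=\gamma/(q(a)+\gamma)\in[0,1]$.

**Lemma 2.** A step without a winner has $x(j)-r-x(j')\le0$. A step won by $(k,G)$ has
$$x(j)-r-x(j')\le4A\sum_{\theta\in G}w_\theta(\alpha_\theta+\beta_\theta)+2\zeta-m.$$

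*Proof.* The first claim holds because $x(j)=0$. For the second, suppose first that $h<H$. Put
$$o=3(H-h)\epsilon-2\epsilon,\qquad \ell=2-r-x_k(j')-o,\qquad \ell_0=2-x_k(j)-o.$$
Then $\ell\le2$. Since $x(j)=x_k(j)$ and $x(j')\ge x_k(j')$, the left side of the claim is at most $\ell-\ell_0$.

For $\theta\in G$, the definition of $f_\theta$ and the inequality $x_k(j)\le b_\theta(j)-m$ give
$$\ell\le2-r-u_\theta(j')+f_\theta(j'),\qquad \ell_0\ge2-u_\theta(j)+2\epsilon+m.\tag{3}$$
We have $\sum_Gmw_\theta=1$ and $\sum_Gmw_\theta\iota_\theta=1-\zeta$. Therefore
$$\ell-\ell_0=\sum_{\theta\in G}mw_\theta(\iota_\theta\ell-\ell_0)+\zeta\ell\le\frac m\gamma\sum_{\theta\in G}w_\theta(\alpha_\theta+\beta_\theta)-m+2\zeta,$$
and $m/\gamma=4A$. For $h=H$, take $o=0$. Then (3) holds without the terms $f_\theta(j')$ and $2\epsilon$, and the same computation applies. ∎

### A.2 Concentration of the Accounts

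Call a step in a layer $h<H$ *safe* for $\theta$, in a given market, if
$$\sum_a\mu_\theta(a\mid j)\,\mathbb E[f_\theta(j')\mid a]\le\epsilon.$$
Let $\mathbb E_\circ$ denote expectation given the past and the current kernel. Whether a step is safe for $\theta$, and whether $\theta$ is sound at it, are both determined by this information.

**Lemma 3.** At a step won by $(k,G)$, for every $\theta\in G$:

(a) $\mathbb E_\circ e^{\alpha_\theta}\le1$ if $\theta$ is sound at the step;

(b) $\mathbb E_\circ e^{\beta_\theta}\le1$ if the step is safe for $\theta$;

(c) $\mathbb E_\circ e^{\zeta-m/2}\le1$.

In all cases, $\alpha_\theta\le2$ and $\beta_\theta\le1$.

*Proof.* The last claim follows from $\gamma\iota_\theta\le1$.

(a) This is the argument of Neu (2015). Let $g=2-r-u_\theta(j')\in[0,2]$ and $z=\gamma\mu_\theta(a\mid j)g/q(a)$. Since $\mu_\theta(a\mid j)g/2\le1$,
$$\gamma\iota_\theta g\le\frac z{1+z/2}\le\ln(1+z).$$
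By (1), $\mathbb E_\circ z\le\gamma(2-u_\theta(j))$. Hence $\mathbb E_\circ e^{\gamma\iota_\theta g}\le1+\mathbb E_\circ z\le e^{\gamma(2-u_\theta(j))}$.

(b), (c) A random variable $y\in[0,1]$ satisfies $\mathbb Ee^y\le1+2\mathbb Ey\le e^{2\mathbb Ey}$. For (b), take $y=\gamma\iota_\theta f_\theta(j')$, whose mean at a safe step is at most $\gamma\epsilon$. For (c), take $y=\zeta$, whose mean is at most $A\gamma=m/4$. ∎

Fix a market. The weight changes of a hypothesis divide time into its *terms*. During a term its weight is constant, and its accounts start from 0. If a weight changes after episode $T$, we count a final empty term.

- A term is *unlucky* if, for some layer, the running sum of its handover charges at safe steps ever exceeds $B$.
- A term is *misjudged* if the running sum of its value charges, over steps at which the hypothesis is sound, ever exceeds $B$.

Apply Lemma 3 and Ville's inequality for nonnegative supermartingales. Given the past at its start, a term is unlucky with probability at most $He^{-B}$, and misjudged with probability at most $e^{-B}$.

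Let $\mathcal E$ be the event that all of the following hold.

- **(E1)** In each market, unlucky terms carry at most one sixth of the total weight of all terms.
- **(E2)** In each market, every hypothesis has at most $L$ misjudged terms.
- **(E3)** The sum of $2\zeta-m$ over all steps with a winner is at most $2B$.

For (E1), fix a market and an episode $t$. The terms that start at $t$, and their weights, are determined by the past. By Markov's inequality, the unlucky ones carry more than one sixth of that weight with probability at most $6He^{-B}$. So (E1) fails with probability at most $6KHTe^{-B}$.

For (E2), the terms of one hypothesis are disjoint in time. Condition successively and take a union bound over start times. The probability of $L+1$ misjudged terms is then at most $(Te^{-B})^{L+1}\le2^{-L}Te^{-B}$. Since $|\Theta|\le2^L$, (E2) fails with probability at most $KTe^{-B}$.

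By Lemma 3(c), (E3) fails with probability at most $e^{-B}$. Altogether, $\mathbb P(\mathcal E^c)\le8KHTe^{-B}\le p$.

### A.3 Relationship Between Width and Total Weight

The next lemma is the only place where the width is used.

**Lemma 4.** On $\mathcal E$, if the run has width at most $C$, then in each market the total weight $N$ of all terms satisfies
$$N\le4+6CKT/\tau.$$

*Proof.* Fix a market and a completed epoch. Let $\bar\Theta_h$ and $\bar f_\theta$ be the active sets and excesses after the last removals of that epoch, before reweighting. Call $\theta$ *exposed* in the epoch if either

- $\theta\in\bar\Theta_1$ and its shortfall exceeds $\tau$, or
- for some $h\ge2$, we have $\theta\in\bar\Theta_h$ and $\int\bar f_\theta\,d\rho_h>\epsilon$.

Members of $\bar\Theta_1$ were active in layer 1 during all $\tau/\epsilon$ episodes. By Lemma 1, their weighted shortfalls sum to at most $K\tau/\epsilon$. So the first case covers weight at most $K/\epsilon$. Integrating Lemma 1 against $\rho_h$ shows that the second case, for layer $h$, covers weight at most $K\rho_h(\mathcal J_h)/\epsilon$.

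The exposed weight in one epoch is thus at most $CK/\epsilon$. There are at most $\epsilon T/\tau$ completed epochs, so the exposed weight summed over all of them is at most $CKT/\tau$.

We claim that a term that ends in a doubling either is unlucky or contains an epoch in which its hypothesis $\theta$ is exposed. This is immediate if $\theta\in\bar\Theta_1$ in the last epoch of the term.

Otherwise, $\theta$ was removed without being refuted. Let $h<H$ be the deepest layer whose handover account exceeded $B$. Then $\theta\in\bar\Theta_{h+1}$ in the last epoch. The same holds in earlier epochs of the term, because any removal would have ended the term.

Suppose $\theta$ is exposed in none of these epochs. By the monotonicity in Lemma 1, throughout each of them we have
$$\int f_\theta\,d\rho_{h+1}\le\int\bar f_\theta\,d\rho_{h+1}\le\epsilon.$$
Since $\rho_{h+1}$ dominates the transitions, every step in layer $h$ during the term was safe for $\theta$. The account nevertheless exceeded $B$, so the term is unlucky. This proves the claim.

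Let $U$ and $Y$ be the total weights of the terms that end in a doubling and in a halving, respectively. The claim and (E1) give
$$U\le CKT/\tau+N/6.$$
The final total weight is $W=1+U-Y/2\ge0$. Hence
$$N=U+Y+W=1+2U+Y/2\le2+3U\le2+3CKT/\tau+N/2.$$
Rearranging proves the lemma. ∎

### A.4 Relationship Between Prices and Rewards

*Proof of Proposition 1.* Prices are fixed during an episode, so with $j_{H+1}^t=\bot$,
$$x^t(j_1^t)-\sum_hr_h^t=\sum_h\bigl(x^t(j_h^t)-r_h^t-x^t(j_{h+1}^t)\bigr).$$
Apply Lemma 2 to every step and group the charges by term.

An account that exceeds $B$ after an episode receives no further charge in that term. By Lemma 3, a value account therefore ends its term at no more than $B+2H$, and a handover account at no more than $B+1$. Since $B\ge3$, the charges of a term sum to at most $HB+3H\le2HB$.

By Lemma 4 and (E3), the total over all $K$ markets is at most
$$4A\cdot2HB\cdot K\Bigl(4+\frac{6CKT}\tau\Bigr)+2B\le48AHBK\Bigl(1+\frac{CKT}\tau\Bigr).\qquad∎$$

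### A.5 Relationship Between Prices and Sound Hypotheses

*Proof of Proposition 2.* Fix a sound $\theta$ and a market. Every term of $\theta$ that ends in a halving is misjudged. By (E2), there are at most $L$ halvings.

The weight of $\theta$ starts at $1/|\Theta|\ge2^{-L}$. By Lemma 4, it never exceeds $10CKT$. So there are at most $2L+\log_2(10CKT)$ doublings.

Call an epoch *good* if it is completed and leaves the weight of $\theta$ unchanged, and *bad* otherwise. At most one epoch is incomplete, so each market has at most
$$L':=3L+\log_2(20CKT)$$
bad epochs. In every episode and every market,
$$u_\theta(j_1^t)-x^t(j_1^t)\le3(H-1)\epsilon+\epsilon+f_\theta(j_1^t).$$
A good epoch has $\tau/\epsilon$ episodes and shortfall at most $\tau$. So the left side sums to at most $3H\tau$ over a good epoch *of any market*.

The epochs of the different markets are nested dyadically, and the first epoch of market $K$ contains all $T$ episodes. Start from that epoch. Whenever a block is a bad epoch of market $k$, replace it by the at most two epochs of market $k-1$ that it contains. For $k=1$, replace it by at most two blocks of length at most $\tau$, which are not split further.

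There are at most $KL'$ replacements. The result is a partition of the episodes into at most $1+KL'\le2KL'$ blocks. Each block is a good epoch or has length at most $\tau$, so each contributes at most $3H\tau$. The total is at most $6HK\tau L'$. ∎

### A.6 Regret Analysis for the Overall Algorithm

Theorem 1 is the sum of Propositions 1 and 2.

*Proof of Theorem 2.* We always have $R^T(\theta)\le T$, so we may assume $A\le T$ and $L\le T$. Then
$$\tau L\le2\sqrt{CATL},\qquad CAT/\tau\le\sqrt{CATL},\qquad A\le\sqrt{CATL}.$$
Since $H\le C$, each of $K$, $B$ and $\log_2(20CKT)$ is $O(\log(2CT/p))$. Substituting into Theorem 1 gives the bound. ∎

The next lemma uses barycentric spanners (Awerbuch and Kleinberg 2004).

**Lemma 5.** A family of probability measures that spans a space of dimension $d$ is dominated by a measure of mass $2d$.

*Proof.* The family is bounded in this finite-dimensional space. Choose members $P_1,\dots,P_d$ whose determinant, in a fixed basis, has at least half the supremal absolute value. By Cramer's rule, every member equals $\sum_ic_iP_i$ with $|c_i|\le2$. Hence it is dominated by $2\sum_iP_i$. ∎

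*Proof of Corollary 1.* Divide all rewards and values by $H$. By Lemma 5, the width is at most $2dH$. The minimax Bellman equation gives (1) for $V^*$ and a maximin strategy, whatever the opponent plays. Theorem 2, multiplied by $H$, gives (a).

For (b), let $\xi=1/(HT)$. Take a $\xi$-net of the ball of radius $2\sqrt d$ in $\mathbb R^d$. Each $H$-tuple $(\hat v_h)$ of net points defines a hypothesis as follows. At $j\in\mathcal J_h$, let $\hat V(j)$ and $\mu(\cdot\mid j)$ be the value and a maximin strategy of the matrix game $\langle\phi(j,\cdot,\cdot),\hat v_h\rangle$. Let $u(j)$ be $\hat V(j)-2(H-h+1)\xi$, clipped to $[0,1]$. This class has $\log|\Theta|=O(dH\log(dHT))$.

For the tuple nearest the true vectors, all matrix entries, and hence all values, are accurate to within $\xi$. So $u(j')\ge V^*(j')-\xi-2(H-h)\xi$. Against every opponent action,
$$\mathbb E_\mu[r+u(j')]\ge\mathbb E_\mu[r+V^*(j')]-\xi-2(H-h)\xi\ge\hat V(j)-2(H-h+1)\xi.$$
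The left side is also nonnegative, so this hypothesis is sound. It underestimates $V^*$ by at most $(2H+1)\xi\le3/T$. Theorem 2 now gives (b). ∎

*Proof of Corollary 2.* In each episode the algorithm follows a Markov policy determined by the past. By Azuma's inequality, the sum of the suboptimalities of these policies is at most $R^T+O(\sqrt{T\log(1/p)})$ with probability $1-p$. Output their uniform mixture and apply Theorem 2. ∎

## Appendix B: Proofs of the Lower Bounds

### B.1 Proof of Theorem 3

**Construction.** Actions are pairs $(g,\sigma)\in[A/2]\times\{\pm1\}$. In the first $\log_2n$ layers, the sign $\sigma$ selects a child in a binary tree, and there is no reward. A node of the last layer consists of the leaf reached and a fresh uniform vector $z\in\{\pm1\}^M$. The width is at most $1+2+\dots+n<2n$.

An *arm* is a pair of a leaf and a value of $g$, so there are $N$ arms. Instances are indexed by an arm $e$ and a coordinate $i\in[M]$. In instance $(e,i)$, the final reward is Bernoulli. Its mean is $\frac12+\Delta\sigma z_i$ if arm $e$ is played with sign $\sigma$, and $\frac12$ otherwise. We take
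$$\Delta^2=\frac{N\ln M}{32T}.$$
The optimal value is $\frac12+\Delta$.

**Indistinguishability.** Let $\mathbb P_0$ be the law of the run when all means are $\frac12$. Choose an arm $e$ that is played at most $T/N$ times in expectation under $\mathbb P_0$. Let $E$ be the event that it is played at most $s=\lfloor2T/N\rfloor$ times. Then $\mathbb P_0(E)\ge\frac12$.

Let $\Lambda_i^t$ be the product of $1+2\Delta\sigma z_i(2r-1)$ over those of the first $s$ plays of $e$ that occur by episode $t$. This is a $\mathbb P_0$-martingale. On $E$, $\Lambda_i^T$ is the likelihood ratio of instance $(e,i)$. Each factor has conditional second moment $1+4\Delta^2$, so
$$\mathbb E_0(\Lambda_i^t)^2\le e^{4\Delta^2s}\le M^{1/4}.$$

Put $\bar\Lambda^t=\frac1M\sum_i\Lambda_i^t$. Whatever the algorithm does in episode $t$,
$$|\bar\Lambda^t-\bar\Lambda^{t-1}|\le\frac{2\Delta}M\Bigl|\sum_i\Lambda_i^{t-1}z_i^t\Bigr|.$$
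The signs $z_i^t$ are independent of each other and of earlier episodes. Martingale increments are orthogonal, so
$$\operatorname{Var}_0(\bar\Lambda^T)\le\frac{4\Delta^2T}{M^{3/4}}=\frac{N\ln M}{8M^{3/4}}\le\frac{\ln M}{8M^{1/4}}<\frac14.$$
Thus $\mathbb E_0(1-\bar\Lambda^T)_+=\frac12\mathbb E_0|1-\bar\Lambda^T|\le\frac14$. It follows that
$$\frac1M\sum_i\mathbb P_{e,i}(E)=\mathbb E_0[\bar\Lambda^T\mathbf 1_E]\ge\tfrac14.$$

**Regret.** Since $N\ge4$, on $E$ at least $T/2$ episodes avoid arm $e$. Each such episode has mean reward $\Delta$ below the optimum, and no episode has mean reward above it. So some instance has expected regret at least $\Delta T/8\ge\sqrt{NT\ln M}/46$. Finally, $N=CA/4$ and $|\Theta|\le M^{3/2}$. ∎

### B.2 Proof of Theorem 4

**Construction.** Let $H=k^2$, $M=2^k$ and $\lambda_h=2^{-\lceil h/k\rceil}$. Let $\Gamma$ be geometric on $\{1,2,\dots\}$ with success probability $1/H$. Let $\nu_h$ be the law of a counter that equals $\min\{\Gamma,k\}$ with probability $\lambda_h$, and 0 otherwise.

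A node shows two bits $c_i,v_i$ for each coordinate $i\in[M]$. The bits $c_i$ are fresh and uniform in every layer. An action $a\in\{0,1\}$ *agrees* with coordinate $i$ if $a=c_i$. One secret coordinate $i^*$ is *true*, and the others are *decoys*. Given the action, the coordinates evolve independently.

- **The true coordinate** starts with $v_{i^*}\sim\mathrm{Ber}(\lambda_1)$. On disagreement in layer $h$, the bit is redrawn from $\mathrm{Ber}(\lambda_{h+1})$. On agreement, a 0 stays 0, and a 1 stays 1 with probability $1-1/H$.
- **A decoy** has a counter $y_i$, initially drawn from $\nu_1$, and shows $v_i=\mathbf 1[y_i>0]$. On disagreement, the counter is redrawn from $\nu_{h+1}$. On agreement, it becomes $(y_i-1)_+$.

The only reward is $v_{i^*}$, paid in layer $H$.

To make the process Markov, the node also carries a label from a large finite set $\Omega$. A secret partition divides $\Omega$ into equal classes, one for each vector in $\{0,\dots,k\}^M$. The label is drawn uniformly from the class of the current counter vector, with $y_{i^*}:=0$. An instance consists of $i^*$ and the partition.

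**Realizability.** The reward and the evolution of the true coordinate depend only on that coordinate and the action. So $Q^*$ is a fixed function of $(h,c_{i^*},v_{i^*},a)$. Let $Q_i$ be this function applied to coordinate $i$, and let $\mathcal F=\{Q_i:i\in[M]\}$. Always agreeing with $i^*$ earns $\frac12(1-1/H)^{H-1}\ge1/(2e)$ in expectation.

**Coverability.** Let $i$ be a decoy. The greedy policy of $Q_i$, with a fixed tie-breaking rule, looks only at coordinate $i$. Its agreements with the other coordinates are independent fair coins, exactly as under uniform play. So the density ratio of its layer-$h$ node distribution to that of uniform play equals the ratio for the counter $y_i$ alone.

A positive counter must come from a positive draw in one of the last $k$ layers. Hence, under any policy,
$$\mathbb P(y_i>0\text{ in layer }h)\le2k\lambda_h.\tag{4}$$
Under uniform play, $\mathbb P(y_i=y)\ge\nu_h(y)/2$. This is at least $\frac14$ for $y=0$. For $1\le y\le k$ it is at least $\lambda_h/(4H)$, because $(1-1/H)^k\ge\frac12$.

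The density ratio is therefore at most $8k^3$ for nodes, and $16k^3$ for node-action pairs. The greedy policy of $Q_{i^*}$ adds at most 1 to the coverability. So $C_{\rm cov}\le17k^3$.

**Hardness.** Draw the partition uniformly at random. Condition on the past, including all counters. The next label is new with probability at least $1-TH(k+1)^M/|\Omega|$. If it is new, then by symmetry it is uniform among the unused labels, whatever the counters are. For large enough $\Omega$, we may therefore replace all labels by independent uniform ones at a cost of $1/200$ in total variation.

Define a *null* process with such labels, in which every coordinate is a decoy and every reward is 0. By memorylessness, the bit of a true coordinate can be generated by a counter that uses $\Gamma$ in place of $\min\{\Gamma,k\}$. Couple the instance $i^*=i$ to the null process through the same draws. The observations then coincide until one of two events occurs in the null process:

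1. coordinate $i$ shows $v_i=1$ in layer $H$;
2. the agent agrees with coordinate $i$ at $k$ consecutive steps of an episode.

By (4), the first event has probability at most $2k2^{-k}$ per episode.

For the second, fix a window of $k$ steps. For $\omega\in\{0,1\}^k$, let $N_\omega$ count the coordinates whose bits $c_i$ spell $\omega$ in the window. Whatever the agent does, it agrees throughout the window with at most $\max_\omega N_\omega$ coordinates. Moreover,
$$\mathbb E\max_\omega N_\omega\le\Bigl(\sum_\omega\mathbb EN_\omega^2\Bigr)^{1/2}\le\bigl(M+M^22^{-k}\bigr)^{1/2}=\sqrt{2M}.$$

There are at most $H$ windows per episode. Averaged over $i$, the probability that either event occurs in $T$ episodes is at most
$$T\bigl(2k2^{-k}+\sqrt2\,k^22^{-k/2}\bigr)\le2Tk^22^{-k/2}\le\tfrac1{20}.$$
If neither occurs, the agent earns nothing. So some instance has expected regret at least
$$T\Bigl(\frac1{2e}-\frac1{20}-\frac1{200}\Bigr)\ge\frac T8.\qquad∎$$
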